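\documentclass[12pt]{amsart}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Bergman kernel: zeroes from a change of sign]{The Bergman
  kernel function: zeroes from a change of sign}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We give a short proof of the theorem of Boas, Fu, and Straube
  that the Bergman kernel of the domain \(|z_1|+\dots+|z_n|<1\)
  has zeroes exactly when \(n\ge3\), and that in these dimensions
  there are strongly convex Reinhardt examples with real-analytic
  boundary. The tools are Euler's gamma integral and the
  intermediate value theorem. A separate argument gives a bounded
  convex domain in~\(\C^2\) whose Bergman kernel has zeroes.
\end{abstract}

\maketitle

\section{Introduction}
We make two points in this note. The first is that the standard
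convex domains with vanishing Bergman kernel can all be treated
by one integral, which shows that the kernel changes sign along a
real segment. The second is that a change of sign also produces a
convex example in dimension two.

Lu Qi-Keng \cite{Lu} asked which domains have a zero-free Bergman
kernel. Boas, Fu, and Straube \cite{BFS} discovered that
convexity is not enough. Their theorem, which we prove in full,
consists of the following statements.
\begin{enumerate}
\item[(A)] The Bergman kernel of the domain
  \(|z_1|+\dots+|z_n|<1\) in~\(\C^n\) has zeroes if and only if
  \(n\ge3\).
\item[(B)] The Bergman kernel of the domain
  \(|z_1|+|z_2|^2+\dots+|z_n|^2<1\) in~\(\C^n\) has zeroes if and
  only if \(n\ge4\).
\item[(C)] For every \(n\ge3\), some bounded, strongly convex
  Reinhardt domain in~\(\C^n\) with real-analytic boundary has a
  Bergman kernel with zeroes.
\end{enumerate}

The original proof starts from a formula of Bergman and applies
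Bell's rule for proper mappings and a deflation identity. The
simplest earlier proof known to us is in Boas's survey
\cite[\S7]{Boas}. It identifies the kernel on an axis with a
weighted kernel of the disc and sums the resulting series; it
refers to \cite{BFS} for the case \(n=2\) of~(A). Both proofs
reach~(C) through Ramadanov's convergence theorem and Hurwitz's
theorem. Algebraic approximating domains were constructed by
Pflug and Youssfi \cite{PY} and by Nguy\^en Vi\^et Anh \cite{Anh}.

We use instead an integral formula of Bonami and Lohou\'e
\cite{BL} (see also \cite[\S2.1]{Kamimoto}), whose short proof is
included. For the bare existence of a zero in~(A), this leads to
the same function of one variable as in \cite{BFS, Boas}, in
about as many lines as Boas needs. The gain is in the theorem as
a whole. The same formula gives both directions of (A) and~(B),
so the transformation rules, deflation, and weighted kernels all
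drop out. Moreover, we pass from~(A) to~(C) by preserving one
negative value of a power series. This needs neither Ramadanov's
theorem nor Hurwitz's, and it yields a fully explicit example:
\begin{equation}
\label{eq:explicit}
  \sum_{j=1}^3\Bigl(\sqrt{|z_j|^2+\epsilon^2}-\epsilon\Bigr)<1,
  \qquad \epsilon=10^{-6}.
\end{equation}

The proof of (A)--(C) is contained in \S\ref{sec:integral}
and~\S\ref{sec:zeroes}. Section~\ref{sec:two}, which is
independent of it, answers the question about convex domains
in~\(\C^2\) posed in \cite[\S4]{BFS} and \cite[Problem~5]{Boas}.
We have not found an earlier answer in the literature.

\section{Explicit formulas for the Bergman kernel}
On a bounded complete Reinhardt domain, the monomials are an
orthogonal basis for the square-integrable holomorphic functions.
The Bergman kernel is therefore the absolutely convergent series
\begin{equation}
\label{eq:series}
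  K(z,w)=\sum_\alpha \frac{t^\alpha}{\|z^\alpha\|^2},
  \qquad t_j=z_j\bar w_j,
\end{equation}
where the norm is that of~\(L^2\). Our other tool is Euler's
integral
\begin{equation}
\label{eq:euler}
  \int_0^\infty s^{a-1}e^{-\lambda s}\,ds=\Gamma(a)\lambda^{-a}
  \qquad (a>0,\ \re\lambda>0).
\end{equation}

\subsection{The integral}
\label{sec:integral}
Fix positive numbers \(p_1,\dots,p_n\), and put
\(\varphi(z)=\sum_j|z_j|^{2/p_j}\). The Bergman kernel of the
domain \(\Omega=\{\varphi<1\}\) is
\begin{equation}
\label{eq:main}
  K(z,w)=\int_0^\infty e^{-s}\prod_{j=1}^n E_{p_j}(s,t_j)\,ds,
  \qquad
  E_p(s,t)=\frac1{\pi p}\sum_{k=0}^\infty
  \frac{s^{pk+p}\,t^k}{\Gamma(pk+p)}.
\end{equation}
The factors that occur in (A) and~(B) are elementary:
\begin{equation}
\label{eq:factors}
  E_1(s,t)=\frac{se^{st}}{\pi},\qquad
  E_2(s,x^2)=\frac{s\sinh sx}{2\pi x}.
\end{equation}
Note that \(\sum_j|t_j|^{1/p_j}<1\) for \(z,w\in\Omega\), by the
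Cauchy--Schwarz inequality.

To prove~\eqref{eq:main}, set \(d=\sum_jp_j(\alpha_j+1)\). The
dilation \(z_j\mapsto s^{p_j/2}z_j\) shows that the integral of
\(|z^\alpha|^2\) over \(\{\varphi<s\}\) is \(s^d\|z^\alpha\|^2\).
Since \(e^{-\varphi}=\int_\varphi^\infty e^{-s}\,ds\), it follows
that
\begin{equation}
\label{eq:norms}
  \|z^\alpha\|^2\int_0^\infty e^{-s}s^d\,ds
  =\int_{\C^n}|z^\alpha|^2e^{-\varphi}\,dV
  =\prod_{j=1}^n\pi p_j\,\Gamma(p_j\alpha_j+p_j),
\end{equation}
the last step by polar coordinates in each variable. Solve for
\(1/\|z^\alpha\|^2\), substitute in~\eqref{eq:series}, and sum
under the integral sign. The interchange is legitimate because
\eqref{eq:series} converges absolutely, and the result
is~\eqref{eq:main}.

\subsection{Closed forms}
Although we will not need them, the formulas of \cite{BFS} for
these domains follow at once. For an integer~\(p\), the
exponential series gives
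\[
  E_p(s,x^p)=\frac{s}{\pi p^2x^{p-1}}
  \sum_{\omega^p=1}\omega e^{\omega sx}.
\]
Suppose that \(p_1,\dots,p_{n-1}\) are integers, and write
\(t_j=x_j^{p_j}\ne0\) for \(j<n\). Integrating the series for the
last factor in~\eqref{eq:main} term by term, we get
\[
  K=\frac{1}{\pi^np_n}\prod_{j<n}\frac1{p_j^2x_j^{p_j-1}}
  \sum_{\omega}\omega_1\cdots\omega_{n-1}
  \Bigl(-\frac{\partial}{\partial\lambda}\Bigr)^{n}
  \frac1{\lambda^{p_n}-t_n}.
\]
Here each \(\omega_j\) runs over the \(p_j\)th roots of unity, and
the derivative is evaluated at
\(\lambda=1-\sum_{j<n}\omega_jx_j\). The termwise integration is
valid because \(|t_n|<(\re\lambda)^{p_n}\).

If each \(z_j\) is instead a vector in~\(\C^{m_j}\), with
Euclidean length \(|z_j|\), then \eqref{eq:norms} holds with
\(d=\sum_jp_j(k_j+m_j)\), where \(k_j=|\alpha_j|\), and with
\(j\)th factor
\[
  \pi^{m_j}\alpha_j!\,p_j\,\Gamma(p_jk_j+p_jm_j)/(k_j+m_j-1)!.
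\]
By the multinomial theorem, the new kernel comes from the old one
by applying \(\prod_j(\pi^{-1}\partial/\partial t_j)^{m_j-1}\) and
setting \(t_j=\langle z_j,w_j\rangle\).

\section{Zeroes of the Bergman kernel}
\label{sec:zeroes}
We first find the change of sign, then carry it over to smooth
domains, and finally check the cases in which there are no
zeroes.

\subsection{A change of sign}
\label{sec:sign}
Take \(p_1=2\), and put \(P=p_1+\dots+p_n\). We claim that \(K\)
takes negative values, and has zeroes, whenever \(P>4\).

Let \(z=(\tan\theta,0,\dots,0)\) with \(0<\theta<\pi/4\), and let
\(w=-z\). Then \(t_1=(i\tan\theta)^2\), and for \(j\ge2\) the
\(j\)th factor in~\eqref{eq:main} is a positive multiple
of~\(s^{p_j}\). Hence, with a constant \(c>0\),
\begin{equation}
\label{eq:sign}
  K(z,-z)=\frac{c}{\tan\theta}\int_0^\infty
  s^{P-1}e^{-s}\sin(s\tan\theta)\,ds
  =c\,\Gamma(P)\,\frac{\cos^P\theta}{\tan\theta}\,\sin P\theta,
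\end{equation}
by \eqref{eq:euler} with
\(\lambda=1-i\tan\theta=e^{-i\theta}/\cos\theta\). If \(P>4\),
this changes sign at \(\theta=\pi/P<\pi/4\), as claimed.

Since \(P=2n\) in~(A) and \(P=n+1\) in~(B), the ``if'' parts of
both statements are proved. We also recover the zeroes found in
\cite{BFS} for the domain \(|z_1|+|z_2|^{2/p}<1\) with \(p>2\).

\subsection{Smooth domains}
\label{sec:smooth}
Let \(\Omega\) be the domain in~(A), with \(n\ge3\). We will show
that (C) holds for the complete Reinhardt domain
\[
  D_\epsilon=\Bigl\{z\in\C^n:\sum_{j=1}^n
  \Bigl(\sqrt{|z_j|^2+\epsilon^2}-\epsilon\Bigr)<1\Bigr\}
\]
when \(\epsilon>0\) is small. The defining function is real
analytic, its real Hessian is positive definite, and its only
critical point is the origin. So \(D_\epsilon\) is strongly convex
with real-analytic boundary.

Let \(a_k\) and \(a_k(\epsilon)\) be the values of
\(\|z_1^k\|^{-2}\) on \(\Omega\) and on~\(D_\epsilon\). The
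inclusions \(\Omega\subset D_\epsilon\subset(1+n\epsilon)\Omega\)
give
\begin{equation}
\label{eq:squeeze}
  (1+n\epsilon)^{-2k-2n}a_k\le a_k(\epsilon)\le a_k.
\end{equation}
By \S\ref{sec:sign}, there is a point \(t_0\in(-1,0)\) at which
the absolutely convergent series \(\sum a_kt^k\) is negative.
By~\eqref{eq:squeeze} and dominated convergence,
\(\sum a_k(\epsilon)t^k\) is also negative at~\(t_0\) when
\(\epsilon\) is small. This series is positive at~\(0\), so it
vanishes somewhere in between. By~\eqref{eq:series}, it is the
Bergman kernel of~\(D_\epsilon\) on the \(z_1\)-axis. This
proves~(C).

\subsection{Low-dimensional domains}
It remains to see that there are no zeroes in~(B) when \(n\le3\)
and in~(A) when \(n=2\). (For \(n=1\), the two domains coincide.)

In~(B), put \(t_1=x^2\) and \(u=t_2+\dots+t_n\), so that
\(|x|+|u|<1\). By \eqref{eq:euler}--\eqref{eq:factors},
\[
  K=\frac{n!}{4\pi^nx}\left(\frac1{(1-u-x)^{n+1}}
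    -\frac1{(1-u+x)^{n+1}}\right).
\]
At \(x=0\) this is a nonzero multiple of \((1-u)^{-n-2}\). For
\(x\ne0\), a zero requires \((1-u+x)/(1-u-x)\) to be an
\((n+1)\)st root of unity other than~\(1\). The quotient has
positive real part because \(|x|<|1-u|\), and no such root has
positive real part when \(n\le3\).

In~(A) with \(n=2\), put \(t_1=x^2\) and \(t_2=y^2\), so that
\(|x|+|y|<1\). By \eqref{eq:main} and~\eqref{eq:factors},
\[
  K=\frac1{8\pi^2xy}\int_0^\infty s^2e^{-s}
  \bigl(\cosh s(x+y)-\cosh s(x-y)\bigr)\,ds.
\]
Euler's integral gives
\(\int_0^\infty s^2e^{-s}\cosh sa\,ds=8(1-a^2)^{-3}-6(1-a^2)^{-2}\).
With \(\sigma=1-x^2-y^2\) and \(\delta=2xy\), we have
\(1-(x\pm y)^2=\sigma\mp\delta\), and so
\[
  K=\frac2{\pi^2}\cdot
  \frac{3\sigma\tau+2\delta^2}{(\sigma^2-\delta^2)^3},
  \qquad
  \tau=2\sigma-\sigma^2+\delta^2=1-(x^2-y^2)^2.
\]
We finish with the same estimate as in \cite{BFS}. The number
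\(b=1-|x|^2-|y|^2\) satisfies \(|\sigma|\ge b\), \(|\tau|\ge b\),
and \(|\delta|<b\). Thus \(|3\sigma\tau|>|2\delta^2|\), and
\(K\ne0\). The proof of (A)--(C) is complete.

\section{A convex domain in dimension two}
\label{sec:two}
We will show that the Bergman kernel \(K_T\) of the convex domain
\[
  T=\{(z,\zeta)\in\C^2:|\im z|+|\zeta|<1\}
\]
changes sign. It will follow that for small \(\epsilon>0\), the
bounded domain~\(T_\epsilon\) defined by
\[
  \sqrt{(\im z)^2+\epsilon^2}+\sqrt{|\zeta|^2+\epsilon^2}
  +\epsilon(\re z)^2<1
\]
has a Bergman kernel with zeroes. As in \S\ref{sec:smooth}, this
domain is strongly convex and has real-analytic boundary.

Distinct powers of~\(\zeta\) are orthogonal on each fiber of~\(T\).
Hence \(K_T((z,0),(w,0))\) is the Bergman kernel of the strip
\(|\im z|<1\) with weight \(\rho(\im z)\), where
\(\rho(y)=\pi(1-|y|)^2\). For any positive continuous
weight~\(\rho\), the Paley--Wiener theorem for tubes (see, for
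instance, \cite{DHQ}) says that this kernel is
\[
  \frac1{2\pi}\int_\R e^{i(z-\bar w)\xi}
  \Bigl(\int_{-1}^1e^{-2y\xi}\rho(y)\,dy\Bigr)^{-1}d\xi.
\]
In our case the inner integral is \(4\pi(\sinh a-a)/a^3\) with
\(a=2\xi\). For real~\(x\), therefore,
\[
  k(x):=K_T((2x,0),(0,0))=\frac1{16\pi^2}\int_\R e^{ixa}F(a)\,da,
  \qquad F(a)=\frac{a^3}{\sinh a-a}.
\]
The function \(F\) is positive, even, and in the Schwartz class.
So \(k\) is real, even, and in the Schwartz class, and \(k(0)>0\).

Suppose that \(k\ge0\). We use a classical argument from the
theory of characteristic functions (compare
\cite[Chapter~7]{Lukacs}). By Fourier inversion, the even
meromorphic function
\[
  G(\eta)=F(i\eta)=\frac{\eta^3}{\eta-\sin\eta}
\]
satisfies \(G^{(2j)}(0)=8\pi\int_\R x^{2j}k(x)\,dx>0\) for
every~\(j\). Pringsheim's theorem says that a power series with
nonnegative coefficients and finite radius of convergence~\(R\) is
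singular at the point~\(R\). But \(G\) has no singularity on the
positive real axis, so its Taylor series converges everywhere.
Then \(G(\eta)\ge G^{(4)}(0)\eta^4/24\) for real~\(\eta\), which is
absurd, since \(G(\eta)\sim\eta^2\) as \(\eta\to\infty\). Thus
\(k\) changes sign.

The domains \(T_\epsilon\) increase to~\(T\) as \(\epsilon\)
decreases to~\(0\). Ramadanov's theorem \cite{Ramadanov} states
that when domains increase to a bounded domain, their Bergman
kernels converge locally uniformly to its kernel. The theorem
applies here because \((z,\zeta)\mapsto(\tanh(\pi z/4),\zeta)\)
maps \(T\) biholomorphically onto a bounded domain. By Hurwitz's
theorem, the kernel of~\(T_\epsilon\) has zeroes for all
small~\(\epsilon\).

\section{Remarks}
\begin{enumerate}
\item The argument of \S\ref{sec:smooth} is effective. When
  \(n=3\), formulas \eqref{eq:euler}--\eqref{eq:factors} show
  that \(\sum a_kt^k\) is a positive multiple of
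  \[
    g(t)=\frac{6+20t+6t^2}{(1-t)^6},
    \qquad\text{and}\qquad g(-\tfrac12)=-\frac{160}{729}.
  \]
  By~\eqref{eq:squeeze},
  \(0\le a_k-a_k(\epsilon)\le3\epsilon(2k+6)a_k\). Passing
  to~\(D_\epsilon\) therefore changes the normalized value at
  \(t=-\frac12\) by at most
  \(3\epsilon\,(6g(\frac12)+g'(\frac12))=65472\,\epsilon\). This
  is less than \(160/729\) when \(\epsilon=10^{-6}\), so the
  kernel of the domain~\eqref{eq:explicit} has zeroes.

\item The domains in~\S\ref{sec:two} are not Reinhardt. We do not
  know whether the Bergman kernel of a convex Reinhardt domain
  in~\(\C^2\) can have zeroes.
\end{enumerate}

\end{document}
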